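\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{A Short Analysis of Kane's PRG for Degree $2$ Threshold Functions of Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\textrm{Pr}}
\newcommand{\sgn}{\textrm{sgn}}
\newcommand{\tr}{\textrm{tr}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defn}{Definition}

\begin{document}
\maketitle

\section{Introduction}

A degree-$d$ \emph{polynomial threshold function} (PTF) is a function $f(x)=\sgn(p(x))$, where $p$ is a real polynomial on $\R^n$ of degree at most $d$. A random vector $Y$ \emph{fools} these functions to within $\epsilon$ if each of them satisfies
$$
|\E[f(X)]-\E[f(Y)]|\leq\epsilon,
$$
where $X$ is a standard Gaussian vector. If $Y$ is a function of $s$ uniform bits, it is called a pseudorandom generator (PRG) of seed length $s$. For $d=2$, Kane \cite{polylog} gave a generator whose seed length is polylogarithmic in $n$ and $1/\epsilon$. In this paper we give a short proof of his theorem, based on a single Gaussian integral.

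\subsection{Previous Work}

Diakonikolas, Kane and Nelson \cite{DKN} showed that $O(\epsilon^{-8})$-wise independent Gaussians fool degree $2$ PTFs. Diakonikolas and Kane \cite{DK} recently proved that $\tilde O(d^2\epsilon^{-2})$-wise independence suffices in degree $d$, which is nearly optimal. A better dependence on $\epsilon$ therefore needs more than limited independence. The generators in Table \ref{genTable} all add up several independent pseudorandom vectors. To our knowledge, \cite{polylog} contains the only earlier proof of a polylogarithmic bound for $d=2$.

\begin{table}[h]
\centering
\caption{Generators in the Gaussian Setting}\label{genTable}
\begin{tabular}{|l|c|l|}
\hline
Paper & Degree & Seed length\\
\hline
Kane \cite{GPRG} & $d$ & $2^{O(d)}\epsilon^{-4.1}\log(n)$\\
Kane \cite{subpoly} & $d$ & $O_{c,d}(\epsilon^{-c})\log(n)$ for any $c>0$\\
O'Donnell et al.\ \cite{OSTK}; Kelley, Meka \cite{KM} & $d$ & $(d/\epsilon)^{O(1)}\log(n)$\\
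Kane \cite{polylog} & 2 & $O(\log^6(1/\epsilon)\log(n)\log\log(n/\epsilon))$\\
This paper & 2 & $O(\log^4(1/\epsilon)(\log(n)+\log\log(n/\epsilon)))$\\
\hline
\end{tabular}
\end{table}

The strategy of \cite{subpoly,polylog}, which we keep, is to replace $X$ by $\sqrt{1-\lambda}X+\sqrt\lambda Y$ for a pseudorandom $Y$, to iterate, and to discard the small Gaussian that remains. The hard part is to show that one replacement has exponentially small error. In \cite{polylog}, a random restriction first splits $p$ into a function of a few linear forms and an approximately linear part. The values of the former are sorted into bins, the latter is handled by expanding the error function at a root of a quadratic, and the result is fooled by a generator for branching programs.

We carry out the replacement for $e^{ip}$ instead of $\sgn(p)$, and none of these steps is then needed. The average over $X$ can be computed exactly. It equals $Ke^{R(Y)}$ for a quadratic $R$, and one parameter controls both $K$ and $R$: either $R$ is small enough to Taylor expand, or $K$ is so small that the function is negligible. In both cases only the low degree moments of $Y$ matter.

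Several of the ingredients are familiar. Gopalan, Kane and Meka \cite{GKM} fooled halfspaces through their characteristic functions. Bounding a Taylor remainder by an even power is standard \cite{DKN}, and a similar division into two cases is applied to mollifiers in \cite{GPRG,KM}.

We now state Kane's theorem.\footnote{We have corrected evident misprints in the arXiv version of \cite{polylog}. It has $\log(\epsilon)$ for $\log(1/\epsilon)$, defines $\delta$ as $\log(\epsilon)/C$, has $\ell$ in place of the summation index in the weights, and says ``width'' where its lemmas say ``memory''.} Its terms are defined in Section \ref{approxSec}.

\begin{thm}\label{mainThm}
Let $0<\epsilon\leq 1/2$ and $n\geq 2$, and let $C$ be a sufficiently large constant. Put
$$
\delta=\frac{1}{C\log(1/\epsilon)},\qquad \eta=\exp(-\delta^{-1}\log(n/\delta)),\qquad M=\delta^{-2}\log(n/\delta).
$$
Let $\ell\geq\delta^{-3}\log(1/\epsilon)$, and let $Y_1,\ldots,Y_\ell$ be independent families of $n$ $\eta$-approximate Gaussians, each seeded by a generator that fools read once branching programs of memory $M$ to within $\eta$. Then, with $\lambda=\delta^3$,
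\begin{equation}\label{genEqn}
Y=\sum_{j=1}^\ell w_jY_j,\qquad w_j=\frac{(1-\lambda)^{(j-1)/2}}{\sqrt{\sum_{s=1}^\ell(1-\lambda)^{s-1}}}
\end{equation}
fools degree $2$ PTFs to within $\epsilon$. A seed of length $O(\log^6(1/\epsilon)\log(n)\log\log(n/\epsilon))$ suffices to produce such a $Y$, and there is an explicit generator with this error and seed length.
\end{thm}

Two comments on the parameters are needed. First, Nisan's generator \cite{Nisan}, which is used in \cite{polylog}, would contribute a term of order $\log^2(n)$ to the seed. Our explicit generator is therefore \eqref{genEqn} with the $Y_j$ seeded by limited independence, which our proof covers equally well. Second, the error bound proved in \cite[Lemma 14]{polylog} contains the term $(1-\delta^3)^{\ell/18}$, so it requires $\ell$ to exceed $\delta^{-3}\log(1/\epsilon)$ by a constant factor. Our main argument also requires such a factor. A short appendix, used for nothing else, removes it.

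Section 2 collects standard facts. Section 3 shows that the $Y_j$ have nearly Gaussian moments. Section 4 analyzes one replacement, and Section 5 deduces the theorem.

\section{Background Information}

\subsection{Conventions}

Logarithms are natural and $i=\sqrt{-1}$. We write $X$ for a standard Gaussian in $\R^n$ and $G$ for one in $\R$. A \emph{quadratic} is a polynomial of degree at most $2$.

The parameters $\epsilon,\delta,\eta,M$ are always those of Theorem \ref{mainThm}. We put $N=n/\delta$, so that $\eta=N^{-1/\delta}$, and let $k$ be the largest even integer not exceeding $c/\delta$. Here $c\leq 1/2000$ is a small positive constant, chosen so that
\begin{equation}\label{smallEqn}
N^{O(k)}\eta^{1/4}=N^{O(k)-1/(4\delta)}\leq 2^{-k}
\end{equation}
for the absolute implied constants that occur below. The constant $C$ is chosen after $c$. For large $C$, any quantity $e^{-\Omega(k)}$ is smaller than any given fixed power of $\epsilon\delta$.

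\subsection{Distribution of Values of Polynomials}

Let $|p|_t=\E[|p(X)|^t]^{1/t}$. We use the degree $2$ cases of the Carbery--Wright inequality \cite{CW} and of the hypercontractive inequality \cite{Nelson}.

\begin{lem}\label{cwLem}
If $p$ is a real quadratic with $|p|_2=1$ and $\sigma>0$, then $\pr(|p(X)|\leq\sigma)=O(\sqrt\sigma)$.
\end{lem}

\begin{lem}\label{hypLem}
If $p$ is a quadratic and $t\geq 2$, then $|p|_t\leq(t-1)|p|_2$.
\end{lem}

Lemma \ref{hypLem} holds for complex coefficients too, because $|p|_t^2\leq|\mathrm{Re}\,p|_t^2+|\mathrm{Im}\,p|_t^2$.

\subsection{Hermite Polynomials}

The polynomials of degree at most $d$ have an orthonormal basis of at most $(n+1)^d$ Hermite polynomials, and the coefficients of each of these have absolute sum at most $d^d$. Hence the coefficients of any polynomial $q$ of degree at most $2k$ have absolute sum at most $N^{O(k)}|q|_2$.

\section{Approximate Gaussians and Their Moments}\label{approxSec}

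Following \cite{polylog}, a real random variable $Z$ is an \emph{$\eta$-approximate Gaussian} if $|Z|\leq B=O(\log(1/\eta))$ always, and $Z$ can be coupled with $G$ so that $\pr(|Z-G|>\eta)<\eta$. Suppose that $Z=g(s)$ for a uniform $D$-bit block $s$. The \emph{family seeded by} random blocks $s_1,\ldots,s_n$ is the vector $(g(s_1),\ldots,g(s_n))$.

For an explicit example, let $\Phi$ be the distribution function of $G$, take $D=\lceil 3\log_2(1/\eta)\rceil$, and let $g(s)$ be $\Phi^{-1}((s+1/2)2^{-D})$ computed to accuracy $\eta/2$. The coupling $s=\lfloor 2^D\Phi(G)\rfloor$ works because $\Phi^{-1}$ has derivative $O(1/\eta)$ on $[\eta/8,1-\eta/8]$.

A \emph{read once branching program of memory $M$} reads $s_1,\ldots,s_n$ in order, retains $M$ bits from one block to the next, and then accepts or rejects. A generator fools it to within $\eta$ if its acceptance probability is within $\eta$ of that for independent uniform blocks.

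The main argument uses only the following property of the $Y_j$, an approximate version of the designs of \cite{subpoly}.

\begin{defn}
A random vector $Y$ is an \emph{approximate design} if $|\E[q(Y)]-\E[q(X)]|\leq 2^{-k}|q|_2$ for every complex polynomial $q$ of degree at most $2k$.
\end{defn}

\begin{lem}\label{designLem}
Let $Y$ be a family of $n$ $\eta$-approximate Gaussians whose blocks either are uniform and $2k$-wise independent, or fool programs of memory $1$ to within $\eta$. Then $Y$ is an approximate design.
\end{lem}
\begin{proof}
By Section 2.3 and \eqref{smallEqn}, it is enough to obtain error $N^{O(k)}\eta^{1/4}$ for each monomial $h$ of degree $d\leq 2k$. Note that $B=N^{O(1)}$.

Let $Y'$ be the family seeded by independent blocks, coupled with $X$ coordinate by coordinate. By Cauchy--Schwarz, $\E[|Y'-X|^2]\leq n(\eta^2+O(B^2\sqrt\eta))$. Also $\E[(1+|X|+|Y'|)^{6k}]=N^{O(k)}$. So the mean value theorem and Cauchy--Schwarz give
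\begin{equation}\label{coupleEqn}
|\E[h(Y')]-\E[h(X)]|\leq LN^{O(k)}\eta^{1/4}\quad\textrm{whenever}\quad|\nabla h(y)|\leq L(1+|y|)^{3k}\textrm{ for all }y.
\end{equation}
This applies to our monomial with $L=2k$.

If the blocks are $2k$-wise independent, then $\E[h(Y)]=\E[h(Y')]$. Otherwise, write each of the $d$ factors of $h$ as $y_r=\int_{-B}^B\sgn(t)\mathbf{1}_{y_r/t>1}\,dt$. Then $h$ is an integral over $[-B,B]^d$ of signed indicators of conjunctions of conditions on single coordinates. One bit of memory suffices to check such a conjunction, so $|\E[h(Y)]-\E[h(Y')]|\leq(2B)^d\eta$.
\end{proof}

\section{The Key Result}

The following proposition bounds the cost of one replacement. It makes no assumption on the size of $p$.

\begin{prop}\label{keyProp}
Let $0<\lambda\leq 1/(2000k)$, and let $Y$ be an approximate design independent of $X$. Then for every real quadratic $p$,
$$
\left|\E\left[e^{ip(\sqrt{1-\lambda}X+\sqrt\lambda Y)}\right]-\E\left[e^{ip(X)}\right]\right|=O(2^{-k}).
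$$
\end{prop}

We begin by averaging over $X$.

\begin{lem}\label{integralLem}
Let $p$ be a nonconstant real quadratic and $0<\theta\leq 1$. There are $S>0$, $K\in\mathbb{C}$ and a complex quadratic $R$ such that for all $y\in\R^n$,
$$
\E\left[e^{ip(X+\theta y)}\right]=Ke^{R(y)},\qquad|K|\leq e^{-S/4},\qquad|R|_2\leq\theta\sqrt S.
$$
\end{lem}
\begin{proof}
After a rotation, $p(x)=p(0)+\sum_r(a_rx_r^2/2+b_rx_r)$. For real $a$ and $b$ we have the Gaussian integral
\begin{equation}\label{gaussEqn}
\E\left[e^{i(aG^2/2+bG)}\right]=(1-ia)^{-1/2}\exp\left(\frac{-b^2/2}{1-ia}\right).
\end{equation}
Using it with $b+au$ in place of $b$ gives
$$
\E\left[e^{i(a(G+u)^2/2+b(G+u))}\right]=(1-ia)^{-1/2}\exp\left(\frac{iau^2/2+ibu-b^2/2}{1-ia}\right).
$$
Multiplying over the coordinates, with $u=\theta y_r$, we obtain the required identity with
$$
R(y)=i\sum_r\frac{\theta^2a_r(y_r^2-1)/2+\theta b_ry_r}{1-ia_r},\qquad
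K=e^{ip(0)}\prod_r(1-ia_r)^{-1/2}\exp\left(\frac{i\theta^2a_r-b_r^2}{2(1-ia_r)}\right).
$$
Let $S=\sum_r(a_r^2+b_r^2)/(1+a_r^2)$. The polynomials $y_r$ and $y_r^2-1$ are mutually orthogonal, so
$$
|R|_2^2=\sum_r\frac{\theta^4a_r^2/2+\theta^2b_r^2}{1+a_r^2}\leq\theta^2S.
$$
Finally, since $\log(1+a^2)\geq a^2/(1+a^2)$,
$$
-\log|K|=\sum_r\left(\frac{\log(1+a_r^2)}{4}+\frac{\theta^2a_r^2+b_r^2}{2(1+a_r^2)}\right)\geq\frac S4.
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{keyProp}]
We may assume that $p$ is nonconstant. Let $F(y)=\E[e^{ip(\sqrt{1-\lambda}X+\sqrt\lambda y)}]$. Then $|F|\leq 1$, and we must compare $\E[F(Y)]$ with $\E[F(X)]$. Apply Lemma \ref{integralLem} to $p(\sqrt{1-\lambda}\,x)$ with $\theta=\sqrt{\lambda/(1-\lambda)}\leq 1/(32\sqrt k)$ to write $F=Ke^R$. Put
$$
Q=\left(\frac{8|R|}{\sqrt{kS}}\right)^k.
$$
As $k$ is even, $Q$ is a polynomial of degree at most $2k$. By Lemma \ref{hypLem}, $|R|_{2k}\leq 2k\theta\sqrt S$, and so $|Q|_2\leq(16\theta\sqrt k)^k\leq 2^{-k}$. We claim that some polynomial $P$ of degree at most $2k$ satisfies
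\begin{equation}\label{sandwichEqn}
|F-P|\leq e^{-k}+Q\quad\textrm{on all of }\R^n.
\end{equation}

If $S\leq 8k$, take $P=K\sum_{s<k}R^s/s!$. For $0\leq t\leq 1$ we have $|Ke^{tR}|=|K|^{1-t}|F|^t\leq 1$. Taylor's theorem in $t$ therefore gives $|F-P|\leq|R|^k/k!\leq(e|R|/k)^k$. This is at most $Q$, because $k\geq\sqrt{kS/8}$ and $e\sqrt8<8$.

If $S>8k$, take $P=0$. Where $|R|\leq S/8$, we have $|F|\leq e^{-S/4+S/8}\leq e^{-k}$. Elsewhere $Q\geq 1\geq|F|$.

This proves \eqref{sandwichEqn}, which also shows that $|P|_2\leq 2$. Since $Y$ is an approximate design,
$$
|\E[F(Y)]-\E[F(X)]|\leq|\E[P(Y)]-\E[P(X)]|+2e^{-k}+\E[Q(X)]+\E[Q(Y)]=O(2^{-k}).
$$
\end{proof}

\section{Cleanup}

To return from exponentials to signs, we smooth in the usual way. Let $\sigma=\epsilon^2\delta^{1/3}$, and let $\psi$ be the convolution of $\sigma^{-1}\mathbf{1}_{[0,\sigma]}$ with $\mathbf{1}_{[0,1/\sigma]}$. This trapezoid is $\sigma^{-1}$-Lipschitz and satisfies $\mathbf{1}_{[\sigma,1/\sigma]}\leq\psi\leq\mathbf{1}_{(0,\infty)}$. Both factors have norm $\sigma^{-1/2}$ in $L^2(\R)$, so by Cauchy--Schwarz and Plancherel,
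\begin{equation}\label{fourierEqn}
\psi(x)=\int\hat\psi(t)e^{itx}\,dt\quad\textrm{with}\quad\int|\hat\psi(t)|\,dt\leq\sigma^{-1}.
\end{equation}

\begin{lem}\label{smoothLem}
Suppose that $|\E[\psi(p(Y))]-\E[\psi(p(X))]|=O(\sqrt\sigma)$ for every real quadratic $p$ with $|p|_2=1$. Then $Y$ fools degree $2$ PTFs to within $\epsilon$.
\end{lem}
\begin{proof}
For such $p$, Lemma \ref{cwLem} and Chebyshev's inequality give
$$
\pr(p(Y)>0)\geq\E[\psi(p(X))]-O(\sqrt\sigma)\geq\pr(p(X)>0)-O(\sqrt\sigma).
$$
The same holds for $-p$, and $p(X)\neq 0$ almost surely. Hence $Y$ fools $\sgn(p)$ to within $O(\sqrt\sigma)=O(\epsilon\delta^{1/6})$, which is at most $\epsilon$ for large $C$.
\end{proof}

Iterating Proposition \ref{keyProp} leaves a small multiple of $X$. To remove it, we show that a small change in the weights has little effect.

\begin{lem}\label{weightLem}
Let $Y_0,\ldots,Y_\ell$ be independent approximate designs, let $u,v\in\R^{\ell+1}$ be Euclidean unit vectors, and let $p$ be a real quadratic with $|p|_2=1$. Then
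$$
\E\left[\left|p\Big(\sum_ju_jY_j\Big)-p\Big(\sum_jv_jY_j\Big)\right|\right]=O\big(\|u-v\|_1(\|u\|_1+\|v\|_1)\big).
$$
\end{lem}
\begin{proof}
Write $p(x)=\mu+b\cdot x+x^TAx-\tr(A)$ with $A$ symmetric, so that $\mu^2+|b|^2+2\|A\|_F^2=1$. Since $\sum_ju_j^2=1$,
$$
p\Big(\sum_ju_jY_j\Big)=\mu+\sum_ju_j(b\cdot Y_j)+\sum_ju_j^2(Y_j^TAY_j-\tr(A))+\sum_{j\neq j'}u_ju_{j'}(Y_j^TAY_{j'}).
$$
Every real quadratic $q$ has $\E[q(Y_j)^2]\leq|q|_2^2+|q|_4^2\leq 10|q|_2^2$ by Lemma \ref{hypLem}. So each random variable in parentheses on the right has second moment $O(1)$. For the last kind we use the bound twice: $\E[(Y_j^TAY_{j'})^2]\leq 10\,\E[|AY_{j'}|^2]\leq 100\|A\|_F^2$. Now subtract the same expansion for $v$, and use $\sum_{j,j'}|u_ju_{j'}-v_jv_{j'}|\leq\|u-v\|_1(\|u\|_1+\|v\|_1)$ and $\|u\|_1\geq 1$.
\end{proof}

\begin{prop}\label{finalProp}
Let $\delta^3\leq\lambda\leq\delta$ and $\ell\geq m:=\lceil 7\lambda^{-1}\log(1/(\epsilon\delta))\rceil$. If $Y_1,\ldots,Y_\ell$ are independent approximate designs, then the vector $Y$ in \eqref{genEqn} fools degree $2$ PTFs to within $\epsilon$.
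\end{prop}
\begin{proof}
Let $p$ be a real quadratic with $|p|_2=1$. Put $\omega_j=\sqrt\lambda(1-\lambda)^{(j-1)/2}$ and
$$
Z_s=(1-\lambda)^{s/2}X+\sum_{j=1}^s\omega_jY_j.
$$
Then $Z_0=X$, and $Z_{s+1}$ arises from $Z_s$ by substituting $\sqrt{1-\lambda}X+\sqrt\lambda Y_{s+1}$ for $X$. For fixed $Y_1,\ldots,Y_s$ and real $t$, $tp(Z_s)$ is a quadratic in $X$. As $\lambda\leq\delta\leq 1/(2000k)$, we may apply Proposition \ref{keyProp} $m$ times to get $|\E[e^{itp(Z_m)}]-\E[e^{itp(X)}]|=O(m2^{-k})$ for all $t$. By \eqref{fourierEqn}, and since $m\leq\delta^{-4}$,
$$
|\E[\psi(p(Z_m))]-\E[\psi(p(X))]|=O(m2^{-k}/\sigma)=O(\sqrt\sigma).
$$

Let $\tau=(1-\lambda)^m\leq(\epsilon\delta)^7$. As combinations of $X,Y_1,\ldots,Y_\ell$, the vectors $Y$ and $Z_m$ have the unit weight vectors $u=(0,w_1,\ldots,w_\ell)$ and $v=(\sqrt\tau,\omega_1,\ldots,\omega_m,0,\ldots,0)$. We have $w_j=(1+O(\tau))\omega_j$, $\sum_j\omega_j\leq 2/\sqrt\lambda$ and $\sum_{j>m}\omega_j\leq 2\sqrt{\tau/\lambda}$. Thus $\|u-v\|_1=O(\sqrt{\tau/\lambda})$ and $\|u\|_1+\|v\|_1=O(1/\sqrt\lambda)$. By Lemma \ref{weightLem},
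$$
\E[|p(Y)-p(Z_m)|]=O(\sqrt\tau/\lambda)=O(\epsilon^3\sqrt\delta)=O(\sigma^{3/2}).
$$
Since $\psi$ is $\sigma^{-1}$-Lipschitz, $|\E[\psi(p(Y))]-\E[\psi(p(Z_m))]|=O(\sqrt\sigma)$. Lemma \ref{smoothLem} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
Here $\lambda=\delta^3$, so $m=O(\delta^{-3}\log(1/\epsilon))$. Lemma \ref{designLem} and Proposition \ref{finalProp} give the error bound for all $\ell\geq m$. The remaining values of $\ell$ are covered by Proposition \ref{shortProp} in the appendix.

For the seed length, take $\ell=m$ and the explicit $g$ of Section \ref{approxSec}, for which $D=O(\delta^{-1}\log N)$. Seed each $Y_j$ with the values at $n$ distinct points of a random polynomial of degree less than $2k$ over $\mathbb{F}_{2^D}$. These blocks are $2k$-wise independent, so Lemma \ref{designLem} and Proposition \ref{finalProp} again apply. Each $Y_j$ costs $2kD=O(M)$ bits, so this explicit generator has seed length
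$$
O(mM)=O(\log^6(1/\epsilon)\log N).
$$
This is within the stated bound, because $\log N=O(\log(n)+\log\log(n/\epsilon))$.

The same length is attained, non-explicitly, with generators for branching programs. There are $\exp(n2^{O(M)})$ programs of memory $M$, so by Hoeffding's inequality some list of $n2^{O(M)}\eta^{-2}=2^{O(M)}$ inputs fools all of them to within $\eta$.
\end{proof}

Taking $\lambda=\delta$ in the explicit generator reduces $m$ to $O(\log^2(1/\epsilon))$, which gives the last line of Table \ref{genTable}.

\appendix
\section{Fewer Summands}

We now remove the constant factor in $\ell$. With the full memory $M$ available, two summands are already enough. As in \cite{MZ} and \cite[Proposition 7]{polylog}, we let a program track a few linear forms. We also use Weyl differencing, as in G\"otze's symmetrization inequality (see \cite{BG}). The statement is reminiscent of the generator of Bogdanov and Viola \cite{BV} over finite fields.

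\begin{prop}\label{shortProp}
The error bound of Theorem \ref{mainThm} holds whenever $2\leq\ell\leq\delta^{-4}$.
\end{prop}
\begin{proof}
Call $h$ a \emph{test of size $L$} if it is a smooth function of at most $4k$ orthonormal linear forms and $|h(y)|+|\nabla h(y)|\leq L(1+|y|)^{3k}$. A program can maintain the partial sums of these forms on $Y_j$, rounded to multiples of $\eta$, in $O(k\log(N/\eta))$ bits. This is at most $M$ for small $c$. The final state determines $h(Y_j)$, which is bounded by $LN^{O(k)}$, to within $LN^{O(k)}\eta$. Any set of final states can be made accepting, so passing to independent blocks changes the law of the final state by at most $\eta$ in total variation. Together with \eqref{coupleEqn}, this gives $|\E[h(Y_j)]-\E[h(X)]|\leq LN^{O(k)}\eta^{1/4}$.

Let $W=\sum_{j\in J}w_jY_j$ be any subsum of $Y$, and let $\rho=\sum_{j\in J}w_j^2$. Replace its summands by Gaussians one at a time. If $z$ is the sum of the other terms, then $y\mapsto h(z+w_jy)$ is a test of size $L(1+|z|)^{3k}$, and this size has mean $LN^{O(k)}$ because $\ell\leq N^4$. Hence
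\begin{equation}\label{testEqn}
|\E[h(W)]-\E[h(\sqrt\rho X)]|\leq LN^{O(k)}\eta^{1/4}.
\end{equation}
In each use of \eqref{testEqn} below, the expected total size of the tests is $N^{O(k)}$, so by \eqref{smallEqn} the error is $O(2^{-k})$.

We claim that $|\E[e^{ip(Y)}]-\E[e^{ip(X)}]|\leq e^{-\Omega(k)}$ for every real quadratic $p$ with $|p|_2\leq 2^k$. This suffices: direct computation gives $|\hat\psi(t)|\leq 1/(\sigma t^2)$, so splitting \eqref{fourierEqn} at $|t|=2^k$ verifies the hypothesis of Lemma \ref{smoothLem}. To prove the claim, let $A$ be the Hessian of $p$, with eigenvalues $a_r$ and corresponding orthonormal coordinates $x_r$. Put $T=\sum_r\min(a_r^2,1/64)$.

Suppose that $T\leq k/64$, and let $q=\sum_{|a_r|\leq 1/8}a_r(x_r^2-1)/2$. At most $k$ eigenvalues are omitted from this sum, so $p-q$ depends on at most $k+1$ linear forms. We have
$$
\Big|e^{ip}-e^{i(p-q)}\sum_{s<k}(iq)^s/s!\Big|\leq q^k/k!.
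$$
Expanding the powers of $q$ into monomials writes both the approximation and the bound as sums of tests. By \eqref{testEqn}, the difference in the claim is therefore at most $2\E[q(X)^k]/k!+O(2^{-k})$. For $|t|\leq 1/2$ we have $\E[e^{t(G^2-1)/2}]=e^{-t/2}(1-t)^{-1/2}\leq e^{t^2/2}$, and so
$$
\E[q(X)^k]/k!\leq 4^{-k}\E[\cosh(4q(X))]\leq 4^{-k}e^{8T}\leq 2^{-k}.
$$

Suppose instead that $T>k/64$. We show that both expectations are small. By \eqref{gaussEqn}, $|\E[e^{ip(X)}]|\leq\prod_r(1+a_r^2)^{-1/4}\leq e^{-\Omega(k)}$. Write $Y=U+V$, where $U$ collects the odd $j$ and $V$ the even $j$, and let $\alpha$ and $\beta$ be the corresponding sums of $w_j^2$. Since $\beta\leq\alpha\leq w_1^2+\beta\leq 3\beta$, both are at least $1/4$. Let $U'$ be an independent copy of $U$, and note that
$$
p(U+V)-p(U'+V)=p(U)-p(U')+V\cdot A(U-U').
$$
We apply Cauchy--Schwarz, then \eqref{testEqn} for $V$, and then \eqref{testEqn} for $U$. Here $e^{i\xi\cdot y}$ is a test of size $1+|\xi|$, and its Gaussian expectation is positive. This gives
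\begin{align*}
|\E[e^{ip(Y)}]|^2&\leq\E_V\left|\E_U[e^{ip(U+V)}]\right|^2\leq\E_{U,U'}\left|\E_V[e^{iV\cdot A(U-U')}]\right|\\
&=\E_{U,U',X}[e^{i\sqrt\beta X\cdot A(U-U')}]+O(2^{-k})=\E_X\left|\E_U[e^{i\sqrt\beta\,U\cdot AX}]\right|^2+O(2^{-k})\\
&=\E[e^{-\alpha\beta|AX|^2}]+O(2^{-k})=\prod_r(1+2\alpha\beta a_r^2)^{-1/2}+O(2^{-k})\leq e^{-\Omega(k)}.\qedhere
\end{align*}
\end{proof}

\end{document}
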